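\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{defin}{Definition}[section]
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{remark}[defin]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Programming a force without forced oscillations]{Programming a force without forced oscillations: a counterexample to the Furi--Pera conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider a point mass which moves without friction on a compact manifold, under a bounded, time-periodic force depending on position and velocity. Furi and Pera conjectured that a motion with the period of the force exists whenever the Euler characteristic is nonzero, and they proved this for round spheres of even dimension. We regard the force as a design and a family of loops as the targets it should attain. In dimension at least four, we prove that the conjecture holds for a given metric if and only if loops of bounded acceleration cannot be deformed from rest to arbitrarily high speed. We then show that this condition fails for suitable metrics, uniformly close to any given one. Thus the conjecture is false in every even dimension $n\ge4$, for instance on the four-sphere with a suitable metric. Surfaces, and forces which do not depend on the velocity, are left open.
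\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}
A planar pendulum under a periodic torque need not have any periodic motion: a large constant torque makes it spin faster and faster (see \cite{Ma} for the classical theory). A spherical pendulum cannot be driven in this way, since every tangent field on the sphere has a zero. In fact, Furi and Pera proved that the frictionless spherical pendulum has a forced oscillation under every bounded, continuous, periodic force \cite{FP90,FP91}. They extended the result to round spheres of even dimension \cite{FP93a}, and retarded forces on the two-sphere were treated in \cite{BCFP}.

\smallskip

With viscous friction, the same conclusion holds on every compact constraint with nonzero Euler characteristic \cite{BD,FP90}; see \cite{Po} for constraints with boundary. Without friction, degree theory still yields an unbounded branch of periodic motions \cite{FP93b}, but the speed might blow up along the branch before the given force is reached. On round spheres a winding number rules this out. Furi and Pera conjectured that the hypothesis on the Euler characteristic suffices in general. To our knowledge, the conjecture has remained open since the early 1990s.

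\smallskip

In this paper we disprove it, and we identify the metrics for which it is true. Our construction resembles the approach to shape programming of Durastanti, Giacomelli and Tomassetti \cite{DGT}, where the solutions are prescribed and the unknown is a coefficient of the equation.

\subsection{The mathematical model}
Let $(M,g)$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $n$, and let $\T=\R/\mathbb Z$. A \emph{force} is a continuous map $f$ on $\T\times TM$ with $f(t,x,v)\in T_xM$. The equation of motion is
\begin{equation}\label{eq}
D_t\dot x=f(t,x,\dot x),
\end{equation}
where $D_t$ is the covariant derivative. A \emph{loop} is a $C^2$ map $\T\to M$, and a \emph{forced oscillation} is a loop which solves \eqref{eq}. Any other period reduces to $1$ by rescaling time. By Nash's theorem \cite{Na56} we may view $M$ as a submanifold of a Euclidean space. Then $D_t\dot x$ is the tangential part of $\ddot x$, which is the formulation used by Furi and Pera.

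\medskip
\noindent\textbf{Conjecture} (Furi--Pera; see \cite{FP91,FP93b}). \emph{If $\chi(M)\ne0$, then every bounded force has a forced oscillation.}

\subsection{The design problem}
When $M$ is the circle and time is read as arc length, \eqref{eq} contains the equation of a magnetic elastica,
\[
\vartheta''=-\vec h\cdot\big(-\sin(\alpha+\vartheta),\cos(\alpha+\vartheta)\big).
\]
In \cite{DGT} one seeks a single design $\alpha$ which serves a whole list of target shapes. One target $\bar\vartheta$ is attained by solving the equation for $\alpha$, and this is possible as soon as the intensity $|\vec h|$ exceeds $\max|\bar\vartheta''|$ (see the proof of \cite[Theorem 1.2(iii)]{DGT}).

The same reasoning applies on any manifold: a loop solves \eqref{eq} for some force of intensity less than $H$ exactly when its acceleration is less than $H$. We therefore introduce the \emph{attainable set}
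\[
\A_H=\{\text{loops }x:\ \max|D_t\dot x|<H\},\qquad H>0.
\]
It is open in $C^2(\T,M)$, so its connected components are open and path connected. We denote by $\A_H^0$ the component which contains the constant loops.

\begin{defin}
The metric $g$ is \emph{confining} if $\ \sup\{\max|\dot x|: x\in\A^0_H\}<\infty$ for every $H>0$.
\end{defin}

If $g$ is not confining, there is a half-line of attainable targets which starts at rest and ends at infinite speed. We shall program one bounded force which attains all of them, and then perturb it so that the oscillations required by degree theory are carried away along this half-line.

\subsection{Our results}
The first result says that the attainable set decides the problem.

\begin{theorem}\label{crit}
Let $\chi(M)\neq0$ and $n\ge4$. The following are equivalent:
\begin{itemize}
\item[$(i)$] every bounded force has a forced oscillation;
\item[$(ii)$] every bounded force of class $C^\infty$ has a forced oscillation;
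\item[$(iii)$] $g$ is confining.
\end{itemize}
\end{theorem}

\begin{remark}{\rm
The implication $(iii)\Rightarrow(i)$ holds in every dimension. It is a variant of the continuation principle of \cite{FP93b}, and we prove it in Section \ref{sec:ex} for completeness. The new implication is $(ii)\Rightarrow(iii)$: the a priori bound needed by the continuation method is also necessary.}
\end{remark}

Round spheres are confining (Proposition \ref{zoll}). However, confinement is not a consequence of the topology:

\begin{theorem}\label{metric}
Let $n\ge4$, let $g_0$ be any smooth metric on $M$, and let $0<\eps<1$. There is a smooth metric $g$ with $(1-\eps)g_0\le g\le(1+\eps)g_0$ which is not confining.
\end{theorem}

Together, the two theorems disprove the conjecture.

\begin{theorem}\label{main}
Let $\chi(M)\ne0$ and $n\ge4$. Every smooth metric on $M$ is a uniform limit of smooth metrics for which some bounded $C^\infty$ force has no forced oscillation. In particular, the Furi--Pera conjecture fails on $S^n$, with a suitable metric, for every even $n\ge4$.
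\end{theorem}

\begin{proof}
The metrics of Theorem \ref{metric} violate condition $(iii)$ of Theorem \ref{crit}, hence condition $(ii)$.
\end{proof}

\begin{remark}[Parallels and sources]{\rm
Our argument has in common with \cite{DGT} the idea of reading the design off the targets, the resulting criterion of attainability, and the requirement that one design serve many targets. We do not use the contraction estimates of that paper, which hold away from resonance; our force is resonant on purpose. The loops behind Theorem \ref{metric} are related to Thurston's version of Sullivan's counterexample to the periodic orbit conjecture \cite{Su}, where large circles are lifted to closed curves in a Heisenberg manifold. The loss of periodic orbits by escape to infinity goes back at least to Fuller \cite{Fu}. Averaging, and the removal of a zero of a vector field along a ray, are classical.}
\end{remark}

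\subsection{Open problems}
Since $\chi(M)=0$ for odd $n$, the only dimension not covered by Theorem \ref{main} is $n=2$. We do not know whether every metric on a surface is confining.

\smallskip

Our force depends on the velocity, as the conjecture and the theorems on spheres allow. We do not settle the narrower question in which $f=f(t,x)$. Our construction uses friction to destroy the fast motions near closed geodesics, so it does not apply to that case.

\section{Notation and preliminaries}\label{sec:pre}

We set $\omega=2\pi$, and we write $|v|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $g$. In $\C^m$ the same symbols denote the Euclidean norm and the real scalar product. The speed of a loop with $|D_t\dot x|\le H$ is $H$-Lipschitz, so that
\begin{equation}\label{osc}
\max|\dot x|-\min|\dot x|\le H.
\end{equation}
The Arzel\`a--Ascoli theorem and the integral form of \eqref{eq} in local coordinates give:

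\begin{lemma}\label{comp}
A sequence of loops $x_k$ with bounded speeds and accelerations has a subsequence converging in $C^1$. If moreover $\max|D_t\dot x_k-f(t,x_k,\dot x_k)|\to0$ for a force $f$, then the limit is a forced oscillation of $f$.
\end{lemma}

The next lemma allows us to work with forces which are merely continuous.

\begin{lemma}\label{smooth}
If a bounded force has no forced oscillation, then the same is true for some bounded force of class $C^\infty$.
\end{lemma}

\begin{proof}
Let $f$ be such a force, with $|f|\le H$. By Lemma \ref{comp}, for each integer $k\ge1$ there is $\eps_k\in(0,1)$ such that no loop with $\max|\dot x|\le k$ satisfies $\max|D_t\dot x-f(t,x,\dot x)|\le\eps_k$. Take a positive continuous function $\eps(s)$ with $\eps(s)\le\eps_k$ whenever $k\le s+H+2$. By a partition of unity, take a smooth force $\tilde f$ with $|\tilde f-f|\le\eps(|v|)$.

Suppose that $x$ is a forced oscillation of $\tilde f$, and let $k\ge1$ be the least integer with $\max|\dot x|\le k$. By \eqref{osc}, $k\le|\dot x(t)|+H+2$ for all $t$. This contradicts the choice of $\eps_k$.
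\end{proof}

It is convenient to measure small velocities with a metric which is flat near one point. Fix a chart $\phi$, from a ball centred at $0\in\R^n$ into $M$, whose differential does not decrease lengths. Fix a smooth metric $\hat g\le g$ on $M$ for which $\phi$ is an isometry near $0$, and denote its norm and gradient by $\|v\|$ and $\hat\nabla$. Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $[0,1]$ and $\beta=1$ on $[2,\infty)$. We set
\[
N(x,v)=\|v\|+\beta(|v|)\,(|v|-\|v\|),\qquad E=\tfrac12N^2 .
\]
The function $E$ is smooth on $TM$, and
\begin{equation}\label{N}
N=\|v\|\ \text{ if }|v|\le1,\qquad N=|v|\ \text{ if }|v|\ge2,\qquad \partial_vE\cdot v\ge2E .
\end{equation}
We write $\dot E[f]$ for the derivative of $E$ along solutions of \eqref{eq}. It is a function on $\T\times TM$, and
\begin{equation}\label{Edot}
\dot E[f]=\dot E[0]+\partial_vE\cdot f,\qquad \dot E[0]=O(|v|^3)\ \text{ as }v\to0,\qquad \dot E[f]=\langle f,v\rangle\ \text{ if }|v|\ge2 .
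\end{equation}

\section{Existence of a forced oscillation}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{crit}, $(iii)\Rightarrow(i)$]
Let $f$ be smooth and let $H>\max\{1,\sup|f|\}$. For $\lambda\in[0,1]$ let $P_\lambda:TM\to TM$ be the time-one map for the force
\[
\lambda f-(1-\lambda)\frac{v}{\sqrt{1+|v|^2}} .
\]
Each fixed point of $P_\lambda$ gives a loop in $\A_H$, which depends continuously, in $C^2$, on $\lambda$ and on the fixed point. Let $S$ be the set of pairs $(\lambda,\text{fixed point})$ whose loop lies in $\A_H^0$. Then $S$ is open and closed in the set of all such pairs, and it is bounded by $(iii)$. Hence $S$ is compact and isolated, and the fixed point index of its $\lambda$-slice does not depend on $\lambda$ (see \cite{GD}).

For $\lambda=0$ the speed decreases strictly unless it vanishes. So the fixed points form the zero section, and $P_0$ is a self-map of the closed unit disc bundle, homotopic to the identity. By the Lefschetz--Hopf theorem the index is $\chi(M)\neq0$. Thus $f$ has a forced oscillation in $\A^0_H$.

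If $f$ is only continuous, we approximate it uniformly by smooth forces, keeping the same $H$, and we conclude by $(iii)$ and Lemma \ref{comp}.
\end{proof}

The following observation recovers the theorems of Furi and Pera on spheres. It also covers the complex and quaternionic projective spaces.

\begin{prop}\label{zoll}
If the geodesic flow $G_s$ on the unit tangent bundle is periodic, then $g$ is confining.
\end{prop}

\begin{proof}
Let $\ell_0$ be a period. By averaging, we give the unit tangent bundle a $G$-invariant Riemannian metric, with distance $d$. A loop in $\A_H$ of length $\ell\ge2H$ has speed at least $\ell/2$, hence curvature at most $4H/\ell^2$. If $u(s)$ is its unit tangent as a function of arc length, then $s\mapsto G_{-s}u(s)$ has speed at most $CH/\ell^2$. Since $u(\ell)=u(0)$, we get $d(G_\ell u(0),u(0))\le CH/\ell$.

For small $s_0>0$ the map $G_{s_0}$ has no fixed point, so it moves all points by at least some $c>0$. Hence, for large integers $k$, no loop in $\A_H$ has length $s_0+k\ell_0$. By connectedness the length is bounded on $\A^0_H$, and by \eqref{osc} so is the speed.
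\end{proof}

\section{The targets}\label{sec:tar}

We first exhibit attainable loops of unbounded speed. Let $\Sigma$ be the \emph{Heisenberg manifold}, that is, the quotient of $\R^3$ with the metric
\[
g_\Sigma=dx_1^2+dx_2^2+(dx_3-x_1\,dx_2)^2
\]
by the isometries
\begin{equation}\label{deck}
(x_1,x_2,x_3)\mapsto(x_1+a_1,\ x_2+a_2,\ x_3+a_3+a_1x_2),\qquad a\in\mathbb Z^3.
\end{equation}
It is the circle bundle over the torus with Euler number $\pm1$.

\begin{lemma}\label{heis}
There is a smooth family of loops $y_\epsilon$ in $\Sigma$, $0<\epsilon\le1$, with $|D_t\dot y_\epsilon|\le15$ and $|\dot y_\epsilon|\ge2/\epsilon$.
\end{lemma}

\begin{proof}
For a curve in $\R^3$ let $u=\dot x_1+i\dot x_2$ and $q=\dot x_3-x_1\dot x_2$, so that the squared speed is $|u|^2+q^2$. The Euler--Lagrange expression of the kinetic energy is
\[
(\ddot x_1+q\dot x_2)\,dx_1+(\ddot x_2-q\dot x_1)\,dx_2+\dot q\,(dx_3-x_1dx_2).
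\]
Hence the squared norm of the acceleration is $|\dot u-iqu|^2+\dot q^2$. We prescribe
\[
q=\omega,\qquad u=\frac{i\,e^{i\vartheta(t)}}{J_1(\epsilon)},\qquad \vartheta(t)=\omega t-\epsilon\sin\omega t ,
\]
where $J_1(\epsilon)=\int_0^1e^{i\vartheta}dt$ is the Bessel function. Its power series gives $\frac7{16}\epsilon\le J_1(\epsilon)\le\frac12\epsilon$. So the speed is at least $2/\epsilon$, and the norm of the acceleration is
\[
|u|\,|\dot\vartheta-\omega|\le \omega\epsilon/J_1(\epsilon)\le15 .
\]

It remains to close the curve. Since $\int_0^1u=i$, the function $x_1$ is $1$-periodic and $x_2(t+1)=x_2(t)+1$. Moreover,
\[
x_3(t+1)-x_3(t)=\omega+x_1(0)+\int_0^1\big(x_1-x_1(0)\big)\dot x_2\,dt ,
\]
and the last integral depends only on $\epsilon$. We take $x_2(0)=x_3(0)=0$, and we choose $x_1(0)$, smoothly in $\epsilon$, so that the right-hand side vanishes. Then the shift $t\mapsto t+1$ acts on the curve as the map \eqref{deck} with $a=(0,1,0)$. Hence the curve projects to a loop in $\Sigma$.
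\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
Take a coordinate ball $B\subset M$ on which $g_0$ is as close as we wish to the Euclidean metric. By Theorem \ref{emb}, $\Sigma$ embeds smoothly in $B$, and the embedding is strictly short for the metric $\mu^2g_\Sigma$ if $\mu$ is large. Theorem \ref{NK} and a $C^1$-small smoothing give a smooth embedding in $B$ whose induced metric is as close as we wish to $\mu^2g_\Sigma$.

We identify a tubular neighbourhood of $\Sigma$ with a neighbourhood of the zero section in the normal bundle. On it we take the metric determined by $\mu^2g_\Sigma$, the fibre metric and the normal connection. Multiplication by $-1$ in the fibres is an isometry, so $\Sigma$ is totally geodesic. This metric is close to $g_0$ along $\Sigma$. Patching it with $g_0$ in a thin neighbourhood, we obtain $g$ with $(1-\eps)g_0\le g\le(1+\eps)g_0$.

In $(M,g)$ the loops $y_\epsilon$ have acceleration at most $15\mu$. The loop $y_1$ lies in $B$, so it has a smooth homotopy to a constant, along which the acceleration is bounded. Thus, for $H$ large, all the $y_\epsilon$ belong to $\A^0_H$, and their speeds are unbounded.
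\end{proof}

We now return to an arbitrary metric which is not confining, and we arrange its fast loops in a convenient family. From here on $n\ge4$ is even, $\R^n=\C^{n/2}$, and $e=(1,0,\dots,0)$.

\begin{prop}\label{targets}
If $g$ is not confining, there is a smooth immersion $\psi:\C\to M$ such that the loops $x_\sigma(t)=\psi(\sigma e^{i\omega t})$, $\sigma\ge0$, have the following properties:
\begin{itemize}
\item[$(i)$] $\psi(\zeta)=\phi(\zeta e)$ for $\zeta$ near $0$;
\item[$(ii)$] $\sup_{\sigma,t}|D_t\dot x_\sigma|<\infty$;
\item[$(iii)$] $N(x_\sigma,\dot x_\sigma)=R(\sigma)$ does not depend on $t$, and $R(\sigma)\to\infty$ as $\sigma\to\infty$;
\item[$(iv)$] for each $t$, the map $\sigma\mapsto(x_\sigma(t),\dot x_\sigma(t))$ is injective.
\end{itemize}
\end{prop}

\begin{proof}
We divide the proof into steps.

\medskip
{\it (A). A path to infinite speed.} Choose $H$ such that the speeds in $\A^0_H$ are unbounded, and let $\mathcal K$ be the closure of $\A^0_H$ in $C^1(\T,M)$. It is connected, and smooth loops of $\A_H^0$ are dense in it. By Lemma \ref{comp}, the function $\max|\dot x|$ is proper on $\mathcal K$.

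For nearby loops $y_0,y_1$ we set
\[
y_s=m_s(y_0,y_1):=\exp_{y_0}(s\exp_{y_0}^{-1}y_1),\qquad 0\le s\le1.
\]
The acceleration of $y_s$ is the sum of $dm_s(D_t\dot y_0,D_t\dot y_1)$ and of the Hessian of $m_s$ evaluated on $(\dot y_0,\dot y_1)$. At a time when positions and velocities coincide, the first term is $(1-s)D_t\dot y_0+sD_t\dot y_1$, and the second vanishes because $m_s(y,y)=y$. By continuity, every $x\in\mathcal K$ has an open neighbourhood $U\subset\mathcal K$ with this property: if $y_0,y_1\in U\cap\A^0_H$, then all the $y_s$ lie in $\A_{H+1}$, and their speeds differ from that of $x$ by at most $1$.

Cover each compact set $\mathcal K\cap\{k\le\max|\dot x|\le k+1\}$ by finitely many such neighbourhoods, centred at its points. Join two neighbourhoods by an edge when they intersect. The resulting graph is connected, infinite and locally finite, so by K\"onig's lemma it contains an infinite simple path $U_1,U_2,\dots$. Pick a smooth loop of $\A^0_H$ in each $U_k\cap U_{k+1}$, and interpolate between consecutive ones, stopping for a while at each. We obtain a smooth path in $\A_{H+1}$, along which the minimal speed tends to infinity by \eqref{osc}.

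The first loop of the path is contractible. Hence the path extends to a smooth map $\psi:\C\to M$ which satisfies $(i)$, $(ii)$ and $\min|\dot x_\sigma|\to\infty$.

\medskip
{\it (B). General position.} These properties persist under perturbations which are small in the strong $C^2$ topology and vanish near $0$. By Theorem \ref{whit} we may assume that $\psi$ is an immersion, and that the tangent planes at any double point meet only at the origin. This implies $(iv)$, since for $\sigma\ne\sigma'$ at least one of the two velocities is nonzero. The property of double points is preserved when we compose $\psi$ with a diffeomorphism of $\C$.

\medskip
{\it (C). Reparametrization.} For $\sigma,R>0$ let $\nu(R,\sigma,\tau)>0$ be the solution of $N(x_\sigma(\tau),\nu\dot x_\sigma(\tau))=R$. By \eqref{N}, $\nu$ is smooth, $\partial_R\nu>0$, and $\nu$ runs from $0$ to $\infty$ with $R$. So there is a unique $R(\sigma)$ with $\int_0^1d\tau/\nu=1$, and it is smooth in $\sigma$. We replace $x_\sigma$ by $x_\sigma\circ\tau$, where $\dot\tau=\nu$ and $\tau(0)=0$. For small $\sigma$ nothing changes, because $N=\omega\sigma$ is already constant. Thus we have composed $\psi$ with a diffeomorphism of $\C$ which is the identity near $0$.

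For large $\sigma$, by \eqref{N}, the new loop has constant speed $R(\sigma)$, equal to its length, so $(iii)$ holds. Its acceleration is the normal part of the old one multiplied by $R(\sigma)^2/|\dot x_\sigma|^2$, and this factor is bounded by \eqref{osc}. Therefore $(ii)$ still holds.
\end{proof}

\section{The basic equation}\label{sec:basic}

In this section we read off from the targets a force which attains all of them. We arrange it so that nearby solutions are periodic too.

The normal bundle of $\psi$ with respect to $\hat g$ is trivialized by parallel transport along rays. Using the exponential map of $\hat g$, we extend $\psi$ to a local diffeomorphism $\Psi$, from a neighbourhood of $\C e$ in $\C^{n/2}$ into $M$, which equals $\phi$ near $0$. Fix $r>0$ so small that, for $|\xi|<2r$, the map $\Psi=\phi$ is an isometry for $\hat g$ and $|d\Psi(\xi)\dot\xi|\le1$ whenever $|\dot\xi|\le\omega r$.

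Our model is the motion of a charge in a uniform magnetic field, with an additional control $k$:
\begin{equation}\label{model}
\ddot\xi=i\omega(\dot\xi+k).
\end{equation}
We use the coordinates $z=(c,p)\in\C^{n/2}\times\C^{n/2}$ defined by
\begin{equation}\label{cp}
\xi=c+e^{i\omega t}p,\qquad \dot\xi=i\omega e^{i\omega t}p .
\end{equation}
In these coordinates \eqref{model} becomes
\begin{equation}\label{slow}
\dot c=-k,\qquad \dot p=e^{-i\omega t}k .
\end{equation}
With $\xi$ and $\dot\xi$ given by \eqref{cp}, we define
\[
\Xi(t,z)=\big(t,\Psi(\xi),d\Psi(\xi)\dot\xi\big)\in\T\times TM,\qquad a=d\Psi(\xi)(i\omega\dot\xi)+\nabla d\Psi(\xi)(\dot\xi,\dot\xi),
\]
where $\nabla d\Psi$ is the Hessian with respect to $g$. For $x=\Psi(\xi)$,
\begin{equation}\label{equiv}
D_t\dot x=a+d\Psi(i\omega k)\quad\Longleftrightarrow\quad\eqref{slow}.
\end{equation}
In particular, the force $-v$ corresponds to $k=-e^{i\omega t}p$. The targets are the points of the ray
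\[
\cL=\{(0,\sigma e):\sigma\ge0\},
\]
and on $\T\times\cL$ we have $a=D_t\dot x_\sigma$.

\begin{lemma}\label{tube}
There is an open neighbourhood $\cO\subset\{\operatorname{dist}(z,\cL)<r\}$ of $\cL$ such that:
\begin{itemize}
\item[$(i)$] $\Xi$ is a diffeomorphism of $\T\times\cO$ onto an open set, and it is proper on $\T\times\overline\cO$;
\item[$(ii)$] $a$ is bounded and $N\ge\frac12R(|p|)$ on $\T\times\cO$;
\item[$(iii)$] if $z\in\cO$ and $|p|\le r$, then $N=\|v\|=\omega|p|$ and $\dot E[a]=0$;
\item[$(iv)$] $\dot E[a]=0$ on $\T\times\cL$.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(iii)$ follows from the choice of $r$, because $p$ is constant when $k=0$. Part $(iv)$ follows from Proposition \ref{targets}$(iii)$. By continuity and Proposition \ref{targets}$(ii)$, part $(ii)$ holds on the closure of a thin neighbourhood of $\cL$; near $0$ we use that $N=R(|p|)$ there. Since $R\to\infty$, this gives properness. Finally, $\Xi$ is a local diffeomorphism, and it is injective on $\T\times\cL$ by Proposition \ref{targets}$(iv)$. By Lemma \ref{inj} it is injective on $\T\times\cO$, once $\cO$ is made smaller.
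\end{proof}

We identify $\T\times\cO$ with its image, and we say that a point of $\T\times TM$ lies in a subset of $\cO$ if its coordinate $z$ does. Closures and supports are taken in $\C^n$. By properness, continuous functions with support in $\cO$ extend continuously by zero to $\T\times TM$. By Lemma \ref{tube}$(ii)$, we may fix $\kappa\in(0,\omega r]$ such that
\begin{equation}\label{kappa}
N\ge\kappa\ \text{ if }z\in\cO\text{ and }|p|\ge r,\qquad\text{and}\qquad |v|\le1\ \text{ if }N\le\kappa .
\end{equation}

\section{A constructive scheme; absence of forced oscillations}\label{sec:scheme}

The force is built in three steps, and the choices are made in the order in which they appear. All balls have radius at most $1$. A family of balls is called \emph{locally finite} if each bounded set meets finitely many of them.

\medskip
{\bf Step 1. Friction around the targets.} Take an open neighbourhood $\cO_1$ of $\cL$ with closure in $\cO$. Take a smooth $\eta_1(z)\in[0,1]$, supported in $\cO$ and equal to $1$ on $\cO_1$. On all of $\T\times TM$ we define
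\[
b=\frac{\max\{\dot E[\eta_1a],0\}}{\partial_vE\cdot v}\quad\text{for }v\ne0,\qquad b=0\quad\text{for }v=0 .
\]
For $N<\kappa$, Lemma \ref{tube}$(iii)$ and \eqref{Edot} give $\dot E[\eta_1a]=(1-\eta_1)\dot E[0]=O(|v|^3)$, so $b$ is continuous. For $|v|\ge2$ we have $|bv|\le|\eta_1a|$, so $bv$ is bounded. On $\cO_1$ the function $b$ is locally Lipschitz, and it vanishes on $\cL$ and for $|p|\le r$.

Hence, for each $z_*\in\cL$, there are a ball $\overline B(z_*,r_*)\subset\cO_1$ and a constant $K_*>0$ such that, on this ball and for all $t$,
\begin{equation}\label{lip}
\sqrt2\,b\,|p|\le K_*|z-z_*| .
\end{equation}
Let $s_*=\frac13r_*e^{-K_*}$. We select a locally finite cover of $\cL$ by balls $B(z_j,s_j)$ of this kind, with associated constants $r_j,K_j$, and we call $\cO_2$ their union. Take an open neighbourhood $\cO_3$ of $\cL$ with closure in $\cO_2$. Take a smooth $\eta_2(z)\in[0,1]$, supported in $\cO_2$ and equal to $1$ on $\cO_3$. The force
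\[
f_0=\eta_1a-(1-\eta_2)\,b\,v
\]
is bounded, vanishes for $v=0$, and equals $a$ on $\cO_3$. By \eqref{Edot},
\[
\dot E[f_0]=\dot E[\eta_1a]-(1-\eta_2)\max\{\dot E[\eta_1a],0\}.
\]
Together with Lemma \ref{tube}$(iii)$ and \eqref{kappa}, this shows that
\begin{equation}\label{gain}
\dot E[f_0]>0\quad\Longrightarrow\quad z\in\cO_2,\quad |p|>r,\quad N\ge\kappa .
\end{equation}

\medskip
{\bf Step 2. A resonant correction.} Let $B_0$ be an open ball centred at $z=0$, with closure in $\cO_3$. Take a Morse function $V$ on $M$. After composing it with a diffeomorphism, we may assume that all its critical points have the form $\phi(c)$ with $(c,0)\in B_0$. After multiplying it by a small constant, we may assume that $\|\hat\nabla V\|<\kappa/2$. Let $\gamma$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,\kappa/2]$ and to $0$ on $[\kappa,\infty)$. We set
\[
w=v+\gamma(N)\hat\nabla V .
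\]
By \eqref{N} and the bound on $\hat\nabla V$,
\begin{equation}\label{damp}
\partial_vE\cdot w>0\qquad\text{if }N\ge\kappa/2 .
\end{equation}

On $\cO$ we have $\gamma(N)=\gamma(\omega|p|)$, and this vanishes for $|p|\ge r$. Thus $-w=d\Psi(i\omega k_0)$, where
\[
k_0=-e^{i\omega t}p-\frac{\gamma(\omega|p|)}{i\omega}\,\nabla(V\circ\phi)(c+e^{i\omega t}p).
\]
This formula makes sense on the whole set $\mathcal D=\{|c|<r\}\supset\cO$. We define the averaged field
\[
W_0(z)=(C_0,P_0)=\int_0^1(-k_0,\ e^{-i\omega t}k_0)\,dt,\qquad z\in\mathcal D .
\]
With $\xi$ as in \eqref{cp}, we have
\[
\langle P_0,p\rangle=-|p|^2-\frac{\gamma(\omega|p|)}{\omega^2}\int_0^1\frac{d}{dt}V(\phi(\xi))\,dt=-|p|^2 .
\]
For $p=0$ we have $C_0=(i\omega)^{-1}\nabla(V\circ\phi)(c)$ and $P_0=0$. So the zeros of $W_0$ form a finite set $F\subset B_0$, which corresponds to the critical points of $V$.

We now remove these zeros. Let $\Theta_1$ be a diffeomorphism of $\C^n$, equal to the identity outside $B_0$, with $\Theta_1^{-1}(F)\subset\cL$. Let
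\[
\Theta_2(z)=(c,\ p-\lambda(z)e),\qquad\lambda(z)=\eta_3(z)(1+|p|^2),
\]
where $\eta_3\ge0$ is smooth, supported in $\cO_3$ and equal to $1$ on $\cL$. The image of $\Theta_2$ misses $\cL$. Indeed, $\Theta_2(z)\in\cL$ would force $z=(0,\sigma e)$ with $\sigma\ge\lambda(z)\ge0$, and hence $\sigma\ge1+\sigma^2$. Both $\Theta_1$ and $\Theta_2$ map $\mathcal D$ into itself. Therefore
\[
W=W_0\circ\Theta_1\circ\Theta_2
\]
is smooth and has no zero in $\mathcal D$. It coincides with $W_0$ outside the closed set
\[
A=\overline{B_0}\cup\operatorname{supp}\eta_3\subset\cO_3 .
\]
Writing $W-W_0=(C,P)$, we solve for the control and define
\[
k_1=-C+e^{i\omega t}P,\qquad h=d\Psi(i\omega k_1),\qquad Z(t,z)=\big(-(k_0+k_1),\ e^{-i\omega t}(k_0+k_1)\big).
\]
The force $h$ is supported in $A$, and
\begin{equation}\label{avg}
\int_0^1Z(t,z)\,dt=W(z)\ne0\qquad\text{for all }z\in\mathcal D .
\end{equation}

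\medskip
{\bf Step 3. The intensity.} The function $\rho=\eta_1\,\omega|p|+(1-\eta_1)N$ is continuous and proper on $\T\times TM$. It equals $\omega|p|$ on $\cO_1$, and it equals $N$ where $N<\kappa$.

Cover $A$ by a locally finite family of balls $B(\hat z_l,\varrho_l)$ such that $B_l:=\overline B(\hat z_l,2\varrho_l)\subset\cO_3$ and
\begin{equation}\label{Zosc}
|Z(t,z)-Z(t,\hat z_l)|\le\tfrac14\mu_l\quad\text{on }\T\times B_l,\qquad\text{where }\mu_l=|W(\hat z_l)|>0 .
\end{equation}
Let $m_l=\max_{\T\times B_l}|Z|\ge\mu_l$. We choose a positive $C^1$ function $\delta$ on $[0,\infty)$, constant on $[0,\kappa]$, such that
\begin{align}
\delta(\rho)\,|h-w|&\le1&&\text{on }\T\times TM,\label{d1}\\
\sqrt2\,\delta(\omega|p|)\,|k_0|&\le s_j&&\text{on }\T\times\overline B(z_j,r_j),\text{ for all }j,\label{d2}\\
\delta(\omega|p|)\,m_l<\varrho_l,\qquad 4\omega\,|\delta'(\omega|p|)|\,m_l^2&\le\mu_l&&\text{on }B_l,\text{ for all }l.\label{d3}
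\end{align}
This is possible. Indeed, $\rho$ is proper, and each bounded range of $|p|$ meets finitely many of the balls. So all the conditions follow from one inequality $\delta+|\delta'|\le\eps(\cdot)$, with $\eps$ positive and continuous. This inequality is satisfied by a locally finite sum of nonnegative bump functions with small coefficients, the first of which is constant on $[0,\kappa]$ while the others vanish there.

\medskip
The programmed force is
\begin{equation}\label{f}
f=f_0+\delta(\rho)\,(h-w).
\end{equation}
It is continuous, and it is bounded by \eqref{d1}.

\begin{prop}\label{none}
The force \eqref{f} has no forced oscillation.
\end{prop}

\begin{proof}
Suppose that $x$ is a forced oscillation. Whenever $(t,x,\dot x)$ lies in $\cO$, we denote its coordinate by $z(t)$. We divide the proof into steps.

\medskip
{\it (A). The solution does not meet $A$.} Assume that $z(t_0)\in B(\hat z_l,\varrho_l)$. In $\cO_3$, by \eqref{equiv}, the equation reads
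\[
\dot z=d(t)\,Z(t,z),\qquad d(t):=\delta(\omega|p(t)|).
\]
By the first inequality in \eqref{d3}, $z$ stays in $B_l$ during $[t_0,t_0+1]$. By the second, the function $\log d$ has Lipschitz constant at most $\mu_l/(4m_l)\le\frac14$ on that interval. Hence
\[
|d(t)/d(t_0)-1|\le\frac{\mu_l}{2m_l}.
\]
Using \eqref{avg} and \eqref{Zosc}, we obtain
\[
\left|\frac{z(t_0+1)-z(t_0)}{d(t_0)}-W(\hat z_l)\right|\le\frac{\mu_l}{2m_l}\,m_l+\frac{\mu_l}4<\mu_l .
\]
Thus $z(t_0+1)\ne z(t_0)$, which is impossible since $x$ is periodic and $\Xi$ is injective. In particular, $h=0$ along $x$.

\medskip
{\it (B). The maximum of $N$ along $x$ exceeds $\kappa/2$.} Otherwise $\gamma(N)=1$ and $\delta(\rho)=\delta(0)$ along $x$. By \eqref{gain},
\[
\frac d{dt}\big(E+\delta(0)V\big)=\dot E[f_0]-\delta(0)\|\dot x\|^2\le-\delta(0)\|\dot x\|^2 .
\]
Integration over a period shows that $x$ is constant. Then \eqref{eq} gives $\hat\nabla V(x)=0$, so $z\in B_0\subset A$. This contradicts $(A)$.

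\medskip
{\it (C). The solution stays in $\cO_1$.} At a time $t_0$ when $N$ is maximal,
\[
0=\dot E[f]=\dot E[f_0]-\delta(\rho)\,\partial_vE\cdot w .
\]
By $(B)$ and \eqref{damp}, $\dot E[f_0]>0$ at that time. By \eqref{gain}, $z(t_0)\in B(z_j,s_j)$ for some $j$, and $|p(t_0)|>r$.

As long as $z\in\cO_1$, it solves \eqref{slow} with
\begin{equation}\label{kk}
k=-(1-\eta_2)\,b\,e^{i\omega t}p+\delta(\omega|p|)\,k_0 .
\end{equation}
As long as $z\in\overline B(z_j,r_j)$, the bounds \eqref{lip} and \eqref{d2} give $|\dot z|=\sqrt2|k|\le K_j|z-z_j|+s_j$. By Gronwall's lemma,
\[
|z(t)-z_j|\le2s_je^{K_j}<r_j\qquad\text{for }t\in[t_0,t_0+1].
\]
Hence $z(t)$ is defined for all $t$, is periodic, and lies in $\cO_1$.

\medskip
{\it (D). Conclusion.} At a time when $|p|$ is maximal we have $|p|>r$, so $k_0=-e^{i\omega t}p$. By \eqref{slow} and \eqref{kk},
\[
\frac d{dt}|p|=-\big((1-\eta_2)\,b+\delta(\omega|p|)\big)\,|p|<0 ,
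\]
which is impossible at a maximum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
The implication $(i)\Rightarrow(ii)$ is trivial, and $(iii)\Rightarrow(i)$ was proved in Section \ref{sec:ex}. Since $\chi(M)\ne0$, the dimension is even. If $(iii)$ fails, Proposition \ref{none} gives a bounded force without forced oscillations. By Lemma \ref{smooth} there is a smooth one, so $(ii)$ fails.
\end{proof}

\section{Concluding remarks}

We have considered a frictionless point mass on a compact constraint with $\chi(M)\ne0$ and dimension at least four. In short:
\begin{itemize}
\item all bounded periodic forces have forced oscillations if and only if, for each intensity, the attainable loops connected to rest have bounded speed (Theorem \ref{crit});
\smallskip
\item this condition fails for a set of metrics which is dense in the uniform topology (Theorem \ref{metric});
\smallskip
\item hence no hypothesis on the topology of $M$ alone can guarantee forced oscillations (Theorem \ref{main}).
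\end{itemize}

\begin{remark}[\bf Vanishing friction]{\rm
Let $f$ be one of the forces of Theorem \ref{main}. For every $\mu>0$ the force $f-\mu v$ has a forced oscillation \cite{BD,FP90}. By Lemma \ref{comp}, the maximal speeds of these oscillations tend to infinity as $\mu\to0$. Thus the frictionless limit fails through an actual blow-up of the speed.}
\end{remark}

\begin{remark}[\bf The geometric mechanism]{\rm
The projection of $y_\epsilon$ to the $(x_1,x_2)$-plane is nearly a circle of radius $1/(\pi\epsilon)$, and it drifts by one unit per period. The area of the circle produces a vertical displacement of order $\epsilon^{-2}$. This is cancelled by translating the curve a distance of the same order in the $x_1$-direction. The kinetic energy is also of order $\epsilon^{-2}$, so a bounded force can supply it over that distance.}
\end{remark}

\section*{Appendix}
\setcounter{defin}{0}
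\renewcommand{\thedefin}{A.\arabic{defin}}

We collect the results from differential topology and geometry which were used above. The first one is the relative form of the density of immersions with normal crossings; see \cite[Chapters II and III]{GG}.

\begin{theorem}[Whitney]\label{whit}
Let $\dim M\ge4$, and let $\psi:\C\to M$ be a smooth map which is an embedding near a closed disc $D$. Every neighbourhood of $\psi$ in the strong $C^2$ topology contains a smooth immersion which agrees with $\psi$ on $D$ and has the following property: at any two distinct points with the same image, the tangent planes meet only at the origin.
\end{theorem}

\begin{theorem}[see \cite{CH}]\label{emb}
The circle bundle over the torus with Euler number $\pm1$ embeds smoothly in $S^4$, and hence in $\R^n$ for every $n\ge4$.
\end{theorem}

Indeed, this manifold is obtained by $0$-framed surgery on the Whitehead link, whose two components are unknots, and $0$-framed surgery on a union of two slice links embeds smoothly in $S^4$.

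\begin{theorem}[Nash--Kuiper \cite{Na54,Ku}]\label{NK}
A strictly short smooth embedding of a closed Riemannian $m$-manifold in $\R^n$, with $n>m$, is a uniform limit of isometric embeddings of class $C^1$.
\end{theorem}

\begin{lemma}\label{inj}
Let $X$ be a closed neighbourhood of a closed set $S$ in a manifold, and let $\Xi$ be a proper, locally injective, continuous map from $X$ to a manifold. If $\Xi$ is injective on $S$, then it is injective on a neighbourhood of $S$.
\end{lemma}

\begin{proof}
Let $d$ be the distance from $S$. Let $Y$ be the set of $y\in X$ for which some $y'\ne y$ in $X$ satisfies $\Xi(y')=\Xi(y)$ and $d(y')\le d(y)$. By properness and local injectivity, $Y$ is closed. It does not meet $S$, and $\Xi$ is injective on $X\setminus Y$.
\end{proof}

\end{document}
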